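\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Relaxation enhancement for controlled Euler flows\\
by a single oblique shear}
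\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koike, Nersesyan, Rissel and Tucsnak showed that the Euler equations on
$\T^2$, forced through a finite-dimensional saturating space, can generate a
flow that brings every passive scalar arbitrarily close to its average in an
arbitrarily short time. We give a short, self-contained proof of this theorem.
It uses no relaxation enhancing field, no spectral criterion and no tracking
controllability, and solutions are compared only in $L^2$. The fluid is
repeatedly steered near one steady shear flow, whose time-one map sends all low
Fourier modes to high ones. The argument also applies to controls supported in
an arbitrary nonempty open set. This removes the projection from a second
theorem of the same authors and answers a question of theirs.
\end{abstract}

\begin{center}
\textbf{Keywords}\\
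Enhanced dissipation, Euler equations, shear flows, saturation, return method

\medskip
\textbf{MSC2020}\\
35Q35, 76F25, 93B05
\end{center}

\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof that a controlled ideal
fluid can speed up the relaxation of a passive scalar as much as one wishes. On
the torus $\T^2=\R^2/2\pi\mathbb{Z}^2$, a scalar carried by a divergence-free
field $v$ solves
\begin{equation}\label{eq:scalar}
  \partial_t\varphi+v\cdot\nabla\varphi-\Delta\varphi=0,
  \qquad \varphi(0,\cdot)=f.
\end{equation}
Constantin, Kiselev, Ryzhik and Zlato\v{s}~\cite{CKRZ} call a steady field
\emph{relaxation enhancing} if its large multiples produce arbitrarily strong
decay of zero-average solutions in arbitrarily short time. They characterize
such fields by a spectral condition, which was extended to time-periodic fields
in~\cite{KSZ}.

In the work of Koike, Nersesyan, Rissel and Tucsnak~\cite{KNRT}, the field $v$
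must instead solve the controlled Euler system
\begin{equation}\label{eq:euler}
  \partial_t v+(v\cdot\nabla)v+\nabla p=h+Bu,
  \qquad \dv v=0,\qquad v(0,\cdot)=v_0.
\end{equation}
Here $v_0$ and $h$ are given and $u$ is the control. The control operator is
either finite-dimensional or localized in an open set $\omega$:
\begin{equation}\label{eq:B}
  Bu=\sum_{j=1}^m u_j\theta_j
  \qquad\text{or}\qquad Bu=\mathbb{I}_\omega u.
\end{equation}

\begin{definition}[\cite{KNRT}]
The system \eqref{eq:euler} with $v_0=h=0$ is \emph{relaxation enhancing} if,
given $\tau,\delta>0$, some square integrable control yields
\begin{equation}\label{eq:goal}
  \|\varphi(\tau,\cdot)\|_{L^2}<\delta
  \quad\text{whenever}\quad \|f\|_{L^2}\leq1
  \ \text{ and }\ \int_{\T^2}f\dd x=0.
\end{equation}
\end{definition}

The main theorem of~\cite{KNRT} gives \eqref{eq:goal} for general $v_0$ and $h$
when the $\theta_j$ span a saturating space. Its proof has three components.
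The first is a smooth relaxation enhancing field taken from~\cite{CKRZ}. The
second is a theorem on approximate tracking of whole trajectories, proved in
high Sobolev norms by the method of Agrachev and Sarychev~\cite{AS,Sh}; see
also~\cite{RT}. The third is a H\"older estimate for $\varphi$ in terms of a
weak norm of $v$. We use none of the three. They are replaced by an explicit
shear flow and by the control of the \emph{final} state in $L^2$, which we
prove from an energy inequality.

Several ideas are borrowed. Steering the fluid to a steady shear and then
switching off the control is the strategy of~\cite{KNRT} for localized
controls, where it gives the decay of a projection of $\varphi$. Comparison
with pure transport on short intervals, combined with a splitting into low and
high frequencies, goes back to~\cite{CKRZ}; see also~\cite{FI,CDE}. Iyer, Xu
and Zlato\v{s}~\cite{IXZ} showed, with cellular flows, that steady fields which
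are not relaxation enhancing can have arbitrarily small dissipation times; a
spectral proof is given by Feng, Li, Liu and Xu~\cite{FLLX}. Alternating
sawtooth shears are a familiar way to create high frequencies~\cite{ELM,LLT}.
Our finite-dimensional controls come from the two scalings of Glatt-Holtz,
Herzog and Mattingly~\cite{GHM}, and our localized ones from Coron's return
method~\cite{Co}. What we add is that a \emph{single} sawtooth shear in a
suitable oblique direction expels all low modes exactly, and that this makes
tracking unnecessary.

Here is a special case of the results below. The four fields in it span a
saturating space; see~\cite{HM} and \cite[Example~4.3]{KNRT}.

\begin{corollary}
The system \eqref{eq:euler} is relaxation enhancing if $Bu=\mathbb{I}_\omega u$
for a nonempty open set $\omega$, and also if $m=4$ and the $\theta_j$ are
\[
  (0,1)\sin x_1,\quad (0,1)\cos x_1,\quad
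  (1,1)\sin(x_1-x_2),\quad (1,1)\cos(x_1-x_2).
\]
\end{corollary}

Section~\ref{sec:main} states the results. Section~\ref{sec:shear} treats the
scalar, Sections~\ref{sec:finite} and~\ref{sec:local} treat the two kinds of
controls, and Section~\ref{sec:proofs} combines them. Section~\ref{sec:local}
is not needed for the main theorem.

\section{Main results}\label{sec:main}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner
product of $L^2$, and $y^\perp=(-y_2,y_1)$. Let $\cV^k$ be the space of
divergence-free fields in $H^k(\T^2;\R^2)$, let $H^k_\sigma$ consist of those
with zero average, and set $\cH=H^0_\sigma$. Fields in $\cV^3$ are Lipschitz.
With $\Pi$ the orthogonal projection onto $\cV^0$ and
$N(v)=\Pi[(v\cdot\nabla)v]$, the system \eqref{eq:euler} becomes
\begin{equation}\label{eq:proj}
  \dot v+N(v)=F,\qquad F=h+\Pi Bu.
\end{equation}

We rely on two classical well-posedness results, which are needed already to
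state the problem. First, for $v(t_0)\in\cV^3$ and $F\in L^1(t_0,t_1;\cV^3)$,
equation \eqref{eq:proj} has a unique solution in
$C([t_0,t_1];\cV^3)\cap W^{1,1}(t_0,t_1;\cV^2)$; see~\cite{Ka} and
\cite[Chapter~17]{Ta}. It has zero average if $v(t_0)$ and $F$ do. Second, for
bounded divergence-free $v$ and $f\in L^2$, problem \eqref{eq:scalar} has a
unique solution in
$C([0,\tau];L^2)\cap L^2(0,\tau;H^1)\cap H^1(0,\tau;H^{-1})$;
see~\cite[Chapter~XVIII]{DL}. Its average is conserved, and
$\frac{\mathrm d}{\mathrm dt}\|\varphi\|^2=-2\|\nabla\varphi\|^2$. Thus, for
$\|f\|\leq1$ and $0\leq t\leq t'\leq\tau$,
\begin{equation}\label{eq:energy}
  \|\varphi(t')\|\leq\|\varphi(t)\|\leq1,\qquad
  \int_t^{t'}\|\nabla\varphi\|\dd s\leq\sqrt{t'-t}.
\end{equation}

\begin{definition}[\cite{AS,Sh,KNRT}]
Let $E_0=E$ be a finite-dimensional subspace of $H^6_\sigma$. Define $E_{j+1}$
as the largest subspace of $H^6_\sigma$ all of whose elements can be written as
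\begin{equation}\label{eq:sat}
  \eta-N(\xi_1)-\dots-N(\xi_r),\qquad r\geq1,\quad
  \eta,\xi_1,\dots,\xi_r\in E_j.
\end{equation}
One calls $E$ \emph{saturating} if $\bigcup_jE_j$ is dense in $H^4_\sigma$.
\end{definition}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem~2.4]{KNRT}}]\label{th:finite}
Let $\theta_1,\dots,\theta_m$ be a basis of a saturating space
$E\subset H^6_\sigma$, and let $Bu=\sum_ju_j\theta_j$. Let $v_0\in H^4_\sigma$
and $h\in L^1_{loc}([0,\infty);H^4_\sigma)$. For all $\tau,\delta>0$ there is a
control $u\in C^\infty([0,\tau];\R^m)$ for which the solutions of
\eqref{eq:euler} and \eqref{eq:scalar} satisfy \eqref{eq:goal}.
\end{theorem}

The proof uses slightly less. It is enough that the data have $H^3$ regularity
and that the $E_j$ be subspaces of $H^4_\sigma$ whose union is dense in $\cH$.
The same method handles localized controls.

\begin{theorem}\label{th:local}
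Let $\omega\subset\T^2$ be open and nonempty, and let $Bu=\mathbb{I}_\omega u$.
Let $v_0\in\cV^3$ and $h\in L^1_{loc}([0,\infty);\cV^3)$. For all
$\tau,\delta>0$ there is a control $u\in L^\infty(0,\tau;H^3(\T^2;\R^2))$,
supported in $\omega$, for which the solutions of \eqref{eq:euler} and
\eqref{eq:scalar} satisfy \eqref{eq:goal}.
\end{theorem}

\begin{remark}
Theorem~2.5 of~\cite{KNRT} assumes that $h=0$ and that $\T^2\setminus\omega$ is
simply connected, and it bounds only $\varphi$ minus its average in $x_1$. It
follows from Theorem~\ref{th:local} by subtracting from $f$ its average.
Whether this projection can be removed is the first question in
\cite[Remark~2.8]{KNRT}.
\end{remark}

\begin{remark}
The trajectories in Theorem~\ref{th:finite} have zero average. A steady field
with zero average is never relaxation enhancing, because its stream function is
a first integral (cf.~\cite{KSZ}). The reference field of
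\cite[Section~6]{KNRT} therefore has to be taken in a frame moving with its
mean velocity. We avoid this issue by letting our steady field depend on $\tau$
and $\delta$.
\end{remark}

We close this section with the idea of the proofs. A shear flow leaves
unchanged the Fourier modes that are constant along its streamlines. If the
streamlines are orthogonal to $(1,2K)$, every such nonconstant mode has
frequency above $K$, so diffusion removes it quickly. With a sawtooth profile,
the time-one map also sends every frequency below $K$ above $K$. A fast shear
of this kind thus forces dissipation. Since it is a steady Euler flow, the
uncontrolled fluid stays near it for a short while, after which we steer the
fluid back. By \eqref{eq:energy}, the norm of the scalar cannot grow during the
steering, however violent that may be.

\section{A scalar estimate near an oblique shear}\label{sec:shear}

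Fix an integer $K\geq2$. Let $P$ and $Q$ be the orthogonal projections onto the
Fourier modes $e^{ik\cdot x}$ with $0<|k|<K$ and with $|k|\geq K$,
respectively. Let $\alpha$ be the $2\pi$-periodic function equal to $2|y|-\pi$
on $[-\pi,\pi]$, and set
\begin{equation}\label{eq:shear}
  \ell=(1,2K),\qquad S(x)=\alpha(\ell\cdot x)\,\ell^\perp.
\end{equation}
The field $S$ is Lipschitz and belongs to $\cH$. It is constant along its own
streamlines, so $N(S)=0$, and its time-one map is the area-preserving map
$\Phi(x)=x+S(x)$.

\begin{lemma}\label{lem:shear}
If $g$ is in the range of $P$, then $g\circ\Phi$ is in the range of $Q$.
\end{lemma}

\begin{proof}
Let $0<|k|<K$. Then $\nu=k\cdot\ell^\perp=k_2-2Kk_1$ is a nonzero integer, so
\[
  \int_{-\pi}^{\pi}e^{i\nu\alpha(y)}\dd y
  =2e^{-i\nu\pi}\int_0^\pi e^{2i\nu y}\dd y=0.
\]
Hence $e^{ik\cdot\Phi(x)}=e^{ik\cdot x}e^{i\nu\alpha(\ell\cdot x)}$ contains
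only the frequencies $k+j\ell$ with $j\in\mathbb{Z}\setminus\{0\}$. These
satisfy $|k+j\ell|\geq|\ell|-|k|>K$.
\end{proof}

\begin{proposition}\label{prop:scalar}
There is a constant $C_K$, depending only on $K$, with the following property.
Let $v$ be bounded and divergence-free, let $f$ have zero average and
$\|f\|\leq1$, and let $0\leq t<t+T\leq\tau$. Then the solution of
\eqref{eq:scalar} satisfies
\[
  \|\varphi(t+T)\|\leq
  \frac{\|\nabla\varphi(t)\|+\|\nabla\varphi(t+T)\|}{K}
  +C_K\Bigl(\sqrt T+\int_t^{t+T}\|v-S/T\|\dd s\Bigr).
\]
\end{proposition}

\begin{proof}
Choose a real $g_0$ in the range of $P$ with $\|g_0\|=1$ and
$\langle\varphi(t+T),g_0\rangle=\|P\varphi(t+T)\|$. Put $V=S/T$ and
\[
  g(s,x)=g_0\bigl(x+(t+T-s)V(x)\bigr)\qquad(t\leq s\leq t+T).
\]
This Lipschitz function solves $\partial_sg+V\cdot\nabla g=0$, with
$g(t+T)=g_0$ and $g(t)=g_0\circ\Phi$. Moreover,
$\|\nabla g\|_\infty\leq(1+\|\nabla S\|_\infty)\|\nabla g_0\|_\infty$, which is
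bounded in terms of $K$ alone. Testing \eqref{eq:scalar} with $g$ gives
\[
  \|P\varphi(t+T)\|=\langle\varphi(t),g_0\circ\Phi\rangle
  +\int_t^{t+T}\bigl(\langle\varphi,(v-V)\cdot\nabla g\rangle
  -\langle\nabla\varphi,\nabla g\rangle\bigr)\dd s.
\]
By Lemma~\ref{lem:shear} and $\|g_0\circ\Phi\|=1$, the first term on the right
is at most $\|Q\varphi(t)\|$. By \eqref{eq:energy}, the integral is at most
$C_K(\sqrt T+\int_t^{t+T}\|v-V\|\dd s)$. It remains to use
$\|\varphi\|\leq\|P\varphi\|+\|Q\varphi\|$ and
$\|Q\varphi\|\leq K^{-1}\|\nabla\varphi\|$.
\end{proof}

\section{Steering by finite-dimensional controls}\label{sec:finite}

Our only estimate for the Euler equations is the classical relative energy
inequality (see, e.g., \cite[Chapter~4]{Li}). It requires no bound on the
derivatives of the controlled solution.

\begin{lemma}\label{lem:rel}
Let $v$ solve \eqref{eq:proj} on $I=[t_0,t_1]$, and let $w$ be a
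divergence-free field that is Lipschitz on $I\times\T^2$. For all $t\in I$,
\[
  \|v(t)-w(t)\|\leq e^{\int_I\|\nabla w\|_\infty\dd s}
  \Bigl(\|v(t_0)-w(t_0)\|+\int_I\|F-\dot w-N(w)\|\dd s\Bigr).
\]
\end{lemma}

\begin{proof}
The difference $z=v-w$ solves
$\dot z+\Pi[(v\cdot\nabla)z+(z\cdot\nabla)w]=F-\dot w-N(w)$.
Take the inner product with $z$, use $\langle(v\cdot\nabla)z,z\rangle=0$, and
apply Gr\"onwall's inequality.
\end{proof}

Results like the next one are well known~\cite{AS,Ne,GHM,Ro}. The proof is the
scaling argument of~\cite{GHM}, which becomes very short when it is carried out
in $L^2$.

\begin{proposition}\label{prop:finite}
Let $B$ and $h$ be as in Theorem~\ref{th:finite}. Given $t_0\geq0$,
$a\in H^3_\sigma$, $b\in\cH$ and $\varepsilon>0$, there are
$t_1\in(t_0,t_0+\varepsilon)$ and $u\in C_c^\infty((t_0,t_1);\R^m)$ such that
the solution of \eqref{eq:proj} with $v(t_0)=a$ satisfies
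$\|v(t_1)-b\|<\varepsilon$.
\end{proposition}

\begin{proof}
Let $\cG$ be the set of $\eta\in\cH$ for which the assertion holds with
$b=a+\eta$, for all $t_0$, $a$ and $\varepsilon$. We must show that $\cG=\cH$.
Clearly $\cG$ is closed in $\cH$. It is also closed under addition: the state
reached by a first control lies again in $H^3_\sigma$, so a second control can
be chosen for that state.

Fix $t_0$ and $a$. Below, $\lambda\geq1$ is a parameter, $C$ does not depend on
it, and $\rho_\lambda=\int_{t_0}^{t_0+2/\lambda}\|h\|\dd s$ tends to $0$ as
$\lambda\to\infty$.

\smallskip
\emph{Step 1: $E\subset\cG$.} Let $\eta\in E$, and let $\kappa$ be a smooth
function equal to $0$ near $0$ and to $1$ near $1$. Put $t_1=t_0+1/\lambda$ and
$w(t)=a+\kappa(\lambda(t-t_0))\eta$, and define $u$ by $Bu=\dot w$. Since $w$
is bounded in $H^3$, Lemma~\ref{lem:rel} gives
\[
  \|v(t_1)-a-\eta\|\leq e^{C/\lambda}(\rho_\lambda+C/\lambda)\to0.
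\]

\emph{Step 2: if $\xi\in H^4_\sigma$ and $\R\xi\subset\cG$, then
$-N(\xi)\in\cG$.} Since $\lambda\xi\in\cG$, we can achieve
$\|v(t_1)-a-\lambda\xi\|<1/\lambda$ at some time $t_1<t_0+1/\lambda$. Take
$u=0$ from $t_1$ to $t_2=t_1+\lambda^{-2}$, and compare $v$ on this interval
with
\[
  w(t)=\lambda\xi+a-\lambda^2(t-t_1)N(\xi).
\]
As $w-\lambda\xi$ is bounded in $H^3$ uniformly in $\lambda$, and $N$ is
quadratic,
\[
  \|\nabla w\|_\infty\leq C\lambda,\qquad
  \|\dot w+N(w)\|=\|N(w)-N(\lambda\xi)\|\leq C\lambda.
\]
Lemma~\ref{lem:rel} therefore yields
\[
  \|v(t_2)-\lambda\xi-a+N(\xi)\|\leq e^{C/\lambda}(\rho_\lambda+C/\lambda).
\]
Since $-\lambda\xi\in\cG$, we can next achieve
$\|v(t_3)-v(t_2)+\lambda\xi\|<1/\lambda$ at some time $t_3<t_2+1/\lambda$. Thus
$t_3\to t_0$ and $v(t_3)\to a-N(\xi)$ in $L^2$ as $\lambda\to\infty$.

\smallskip
\emph{Step 3.} If $E_j\subset\cG$, then Step~2 and closure under addition show
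that $\cG$ contains every element of the form \eqref{eq:sat}. By induction,
$\cG$ contains all the $E_j$. Their union is dense in $\cH$, so $\cG=\cH$.
\end{proof}

\section{Steering by localized controls}\label{sec:local}

This section is used only for Theorem~\ref{th:local}. We follow the return
method~\cite{Co,CF,CMS}. Since an $L^2$ approximation suffices, we need no
fixed point argument, and only almost every particle has to visit $\omega$.

Fix a small closed disc $D\subset\omega$ and a smooth vector field $q$ that is
supported in $D$ and has nonzero average. Write $\xi=\Pi q=q-\nabla\psi$, and
let $X_s$ be the flow of $\xi$.

\begin{lemma}\label{lem:visit}
For almost every $x\in\T^2$ there is $s\geq0$ with $X_s(x)\in D$.
\end{lemma}

\begin{proof}
Let $A$ be the Borel set of points whose forward orbit avoids $D$. For
$s\geq0$, the set $X_s(A)$ is contained in $A$ and has the same measure. Hence
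$\int_A\psi\circ X_s\dd x$ does not depend on $s\geq0$. Differentiating at
$s=0$ gives $0=\int_A\xi\cdot\nabla\psi\dd x=-\int_A|\xi|^2\dd x$.

On the connected open set $\T^2\setminus D$, the function $\psi$ is harmonic,
so $\xi$ is real analytic. It does not vanish identically there, because a
divergence-free field supported in a disc has zero average, while $\xi$ has the
same average as $q$. Thus $\xi\neq0$ almost everywhere outside $D$, and $A$ is
a null set.
\end{proof}

\begin{proposition}\label{prop:local}
Let $B$ and $h$ be as in Theorem~\ref{th:local}. Given $t_0\geq0$, $a\in\cV^3$,
$b\in\cH$ and $\varepsilon>0$, there are $t_1\in(t_0,t_0+\varepsilon)$ and
$u\in C([t_0,t_1];H^3)$, supported in $\omega$, such that the solution of
\eqref{eq:proj} with $v(t_0)=a$ satisfies $\|v(t_1)-b\|<\varepsilon$.
\end{proposition}

\begin{proof}
By density, we may assume that $b$ is smooth.

\smallskip
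\emph{Step 1: a linear problem.} For a vector field $y$, set
$X_s^*y=(\mathrm{D}X_s)^\top(y\circ X_s)$. Then
$\partial_sX_s^*y=\mathcal{L}X_s^*y$, where
\[
  \mathcal{L}y=(\xi\cdot\nabla)y+(\mathrm{D}\xi)^\top y
  =\nabla(\xi\cdot y)+(\curl y)\,\xi^\perp.
\]
Choose $\chi\in C_c^\infty(\omega)$ with $\chi\geq0$ and $\chi>0$ on $D$. For
$L,M>0$ and $s\in[0,1]$, define
\begin{gather*}
  \gamma(s)=L\sin^2(\pi s),\qquad
  \beta(s,x)=1-\exp\Bigl(-M\int_0^s\chi(X_{\gamma(s')}(x))\dd s'\Bigr),\\
  y(s)=X_{-\gamma(s)}^*\bigl(a+\beta(s,\cdot)(b-a)\bigr).
\end{gather*}
Then $y\in C([0,1];H^3)\cap C^1([0,1];H^2)$, $y(0)=a$, and
$y(1)=a+\beta(1,\cdot)(b-a)$. If the orbit of $x$ meets $D$ by time $L$, then
$\beta(1,x)\to1$ as $M\to\infty$. By Lemma~\ref{lem:visit} and dominated
convergence, we can fix $L$ and then $M$ so that $\|y(1)-b\|<\varepsilon/2$.

Since $\partial_s\beta=M(1-\beta)\,\chi\circ X_\gamma$, the field
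\[
  r=\partial_sy+\gamma'\mathcal{L}y
  =X_{-\gamma}^*\bigl((b-a)\,\partial_s\beta\bigr)\in C([0,1];H^3)
\]
is supported in $\supp\chi$. The projection $z=\Pi y$ has the same curl as $y$,
so
\begin{equation}\label{eq:lin}
  \partial_sz+\gamma'\,\Pi[(\curl z)\,\xi^\perp]=\Pi r,\qquad
  z(0)=a,\qquad\|z(1)-b\|<\varepsilon/2.
\end{equation}

\emph{Step 2: rescaling.} For $\lambda\geq1$, put $t_1=t_0+1/\lambda$,
$s=\lambda(t-t_0)$, and
\[
  w(t)=\lambda\gamma'(s)\xi+z(s),\qquad
  u=\lambda^2\gamma''q+\lambda r+\lambda\gamma'(\curl q)\,w^\perp.
\]
The control $u$ is supported in $\omega$, and $w(t_0)=a$, $w(t_1)=z(1)$. Using
$N(w)=\Pi[(\curl w)w^\perp]$, $\curl\xi=\curl q$ and \eqref{eq:lin}, we find
\[
  \dot w+N(w)=\Pi u+N(z).
\]
We also have $\|\nabla w\|_\infty\leq C\lambda$ and $\|N(z)\|\leq C$, with $C$
independent of $\lambda$. Lemma~\ref{lem:rel} gives
$\|v(t_1)-z(1)\|\leq e^C\int_{t_0}^{t_1}(\|h\|+C)\dd t$, which tends to $0$ as
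$\lambda\to\infty$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
Fix an integer $K\geq2$ with $3/(K\sqrt\tau)<\delta/2$, and let $S$ be the
shear \eqref{eq:shear}. Set
\[
  R=e^{3\|\nabla S\|_\infty}\Bigl(1+\int_0^\tau\|h\|\dd s\Bigr).
\]
Choose an integer $n$ so large that $T=\tau/(3n)$ satisfies
$C_K(\sqrt T+RT)<\delta/2$.

We construct the control successively on the intervals $[3jT,(3j+3)T]$, for
$j=0,\dots,n-1$. By Proposition~\ref{prop:finite}, we can achieve
$\|v-S/T\|<1$ at some time in the first third of the interval. We take $u=0$
for the rest of the interval. The resulting control is smooth on $[0,\tau]$ and
does not depend on $f$. Since $N(S/T)=0$, Lemma~\ref{lem:rel} with $w=S/T$
gives
\begin{equation}\label{eq:near}
  \|v(t)-S/T\|\leq R\qquad\text{for }(3j+1)T\leq t\leq(3j+3)T.
\end{equation}

Let $J$ be the union of the open middle thirds of these intervals. It has
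measure $\tau/3$ and is disjoint from $J+T$. Let $f$ have zero average and
$\|f\|\leq1$. For $t\in J$, Proposition~\ref{prop:scalar} and \eqref{eq:near}
yield
\[
  \|\varphi(\tau)\|\leq\|\varphi(t+T)\|
  \leq\frac{\|\nabla\varphi(t)\|+\|\nabla\varphi(t+T)\|}{K}+\frac\delta2.
\]
Averaging over $t\in J$ and using \eqref{eq:energy}, we conclude that
\[
  \|\varphi(\tau)\|
  \leq\frac{3}{K\tau}\int_0^\tau\|\nabla\varphi\|\dd t+\frac\delta2
  \leq\frac{3}{K\sqrt\tau}+\frac\delta2<\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Repeat the preceding proof with Proposition~\ref{prop:local} in place of
Proposition~\ref{prop:finite}. The control is now piecewise continuous in time,
with values in $H^3$, and is supported in $\omega$.
\end{proof}

\end{document}
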